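# An Approximation Scheme for the Crossing Number of Almost-Planar Graphs, and Matching Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a planar graph and $F$ a set of $k$ further edges, such that $G+F$ has maximum degree $\Delta$. Edge insertion approximates the crossing number of $G+F$ within a factor depending on $k$ and $\Delta$. We replace this factor by $1+\varepsilon$: for all fixed $k$ and $\Delta$, the problem has a deterministic polynomial-time approximation scheme.

We also show that the error cannot be removed unless P = NP. There is a constant $k$ such that computing the crossing number is NP-hard for cubic graphs that become planar after deleting $k$ edges. Earlier hardness proofs for graphs this close to planarity needed vertices of unbounded degree.

## 1 Introduction

The crossing number $\mathrm{cr}(G)$ is the least number of edge crossings in a plane drawing of $G$. It is APX-hard even on cubic graphs [1], and for graphs of bounded degree a subpolynomial approximation ratio is known [10]. For dense graphs it can be estimated with small relative error [18]. For sparse graphs, constant ratios have been obtained under a degree bound when the graph embeds in a fixed surface [13] or is nearly planar. We study the second setting.

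**Definition 1.1.** A graph is *$k$-almost-planar* if it equals $G+F$, where $G$ is planar and $F$ is a set of at most $k$ additional edges. ⋄

The known approximations for these graphs keep $G$ free of crossings and insert $F$. For $k=1$ this gives the ratio $\lfloor\Delta/2\rfloor$, which is tight for the method [2, 14]. For general $k$, following [8, 9], Chimani and Hliněný [6] obtain $O(\Delta k)\,\mathrm{cr}(G+F)+O(\Delta k\log k+k^2)$ crossings. They later solved the insertion problem exactly for fixed $k$ and $\Delta$ [7]. This does not remove the multiplicative loss, since an optimal drawing may need crossings inside $G$.

On the negative side, Cabello and Mohar [3] proved NP-hardness for $k=1$ with unbounded degrees. Hliněný [12] reduced the number of vertices of degree above three to three. If $G$ is cubic and $k=1$, insertion is optimal [2]. To our knowledge, neither an approximation scheme nor a hardness result was known when both $k$ and $\Delta$ are bounded. We prove both.

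**Theorem 1.2.** *For all fixed $k$, $\Delta$ and $\varepsilon>0$, there is a deterministic polynomial-time algorithm that draws any $k$-almost-planar graph $G^+$ of maximum degree at most $\Delta$ with at most $(1+\varepsilon)\,\mathrm{cr}(G^+)$ crossings.*

**Theorem 1.3.** *There is a constant $k$ such that computing the crossing number of cubic $k$-almost-planar graphs is NP-hard.*

The algorithm is a dynamic program that uses the insertion algorithm of [6] as a base case. The main work is to show that some nearly optimal drawing can be cut by short closed curves into small drawings and insertion instances.

The hardness proof builds a graph with a constant-size cut between two vertices. Every nearly optimal drawing of this graph nevertheless joins the two vertices by a curve that is too expensive to cross.

## 2 Decompositions and Redrawing Tools

Graphs may have parallel edges, and drawings are on the sphere. In intermediate drawings an edge may cross itself. An *arc* is a subcurve of an edge, and the *rotation* of a vertex is the cyclic order of its edges.

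A *noose* is a simple closed curve that avoids vertices and crossings and meets edges transversally. Its *length* is the number of these intersections. Disjoint nooses cut the sphere into *regions*, whose adjacency graph is a tree.

We use three elementary facts.

- **Uncrossing.** If two curves cross twice, exchange their parts between the two crossings and cut out any loops. In this way any set of curves can be made to cross pairwise at most once. Their total number of crossings with any other curve does not grow.
- **Rings.** Two faces at dual distance $d$ in a plane graph are separated by $d$ nested edge-disjoint cycles. These come from breadth-first search in the dual.
- **Splitting.** Take a disc bounded by a noose of length $\ell$. Give each component of the graph drawn in it a separate small copy of the disc, and reconnect the edges to the noose. This adds at most $\ell^2$ crossings. Doing so from the outside in, for a family of nested or disjoint discs and their copies, adds at most $\sum\ell^2$ crossings.

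We also use three published results. Let $\mathrm{ins}(K,f)$ be the least number of crossings needed to insert an edge $f$ into some plane embedding of $K$.

**Theorem 2.1** (Chimani and Hliněný [6], weak estimate). *Let $K$ be a connected planar graph of maximum degree $\Delta$, and let $f_1,\dots,f_q$ be vertex pairs. In polynomial time one can embed $K$ and insert all the $f_i$ with at most $\sum_i\mathrm{ins}(K,f_i)+(\Delta+1)\binom q2$ crossings.*

**Theorem 2.2** (Klein, Plotkin and Rao [15]). *For each $h$ there is $c$ with the following property. For any $K_h$-minor-free graph with $X$ edges and any integer $\rho\ge1$, one can delete at most $cX/\rho$ edges so that any two vertices in a remaining component are at distance at most $c\rho$ in the original graph.*

**Theorem 2.3** (Campbell et al. [5]). *If, for all $r\ge1$, every subgraph of radius at most $r$ has at most $cr$ vertices, then the treewidth is $O(c^2)$.*

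### 2.1 Noose decompositions

**Definition 2.4.** A *$w$-decomposition* of a drawing is a family of disjoint nooses of length at most $w$ such that each region has at most $w$ boundary nooses and

- (a) contains at most $w$ crossings, or
- (b) contains only a connected subgraph whose edges do not cross each other, and at most $w$ arcs that end on this subgraph or on the boundary. ⋄

**Theorem 2.5.** *For all $k,\Delta,\varepsilon$ there is $w$ with the following property. Every connected $k$-almost-planar graph $G^+$ of maximum degree at most $\Delta$ has a drawing with at most $(1+\varepsilon)\,\mathrm{cr}(G^+)$ crossings that has a $w$-decomposition with at most $w\cdot\mathrm{cr}(G^+)$ nooses.*

The proof is completed in Section 3.5. Write $G^+=G+F$ with $F$ minimal, so that $G$ is connected. Put $m=\mathrm{cr}(G^+)$ and fix a small $\eta>0$.

The $O$-notation hides dependence on $k$ and $\Delta$ only, whereas a *constant* may also depend on $\eta$. We may assume that $m$ exceeds any given constant, since otherwise the empty family is a $w$-decomposition for a suitable $w$.

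### 2.2 Comparing a drawing with an embedding

The next lemma is related to the bounds on irregular vertices in [9] and to the flipping argument in [8]. Take an optimal drawing of $G^+$ and subdivide each crossed edge of $G$ once.

**Lemma 2.6.** *There are a plane embedding $\psi$ of $G$ and a set of $O(m)$* marked *edges of $G$, including all crossed ones, with the following property. Along any path of unmarked edges, the rotations in the drawing of $G$ either all agree with $\psi$ or are all reversed.*

*Proof.* Let $X$ consist of the halves of the subdivided edges, and start with any embedding $\psi$. Consider a component $W$ of $G-X$. Form $W^+$ by contracting each component of $G-V(W)$ to a vertex, called an *apex*.

Both $\psi$ and the drawing induce plane embeddings of $W^+$. For the drawing this holds because $W$ is uncrossed. No apex is a cut vertex, since $W$ is connected.

The rotation of an apex $a$ depends only on the choices made at those P- and R-nodes of its block's SPQR-tree whose skeletons contain $a$. There are at most $\deg(a)$ such nodes. Start from the embedding given by the drawing, and change these choices to those of $\psi$, top-down in each block. At a P-node, permute the parallel parts. At an R-node, mirror the whole part below it, including the attached blocks.

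Each change has at most two *exceptional* vertices, namely its split pair. Every other rotation is kept or reversed, and adjacent nonexceptional vertices are treated alike.

Each apex now has its $\psi$-rotation up to reversal. We can therefore expand the apices again, mirroring components if necessary, and take the result as the new $\psi$.

Repeat this for every $W$. Components treated earlier are at most mirrored as a whole. The apex degrees sum to $2|X|$, so there are at most $4|X|$ exceptional vertices. Mark $X$ and all edges at exceptional vertices. ∎

When a marked edge is subdivided later, all its parts are marked. Our operations preserve the properties in Lemma 2.6 outside the subgraphs that they re-embed.

**Lemma 2.7.** *Let $K\subseteq G$ be drawn with the properties in Lemma 2.6, and let $P$ be a $u$–$v$ path in $K$. Let $\ell$ be the number of marked edges of $P$ plus the number of crossings of $P$ with $K$.*

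*In any family of edge-disjoint cycles of $K$, all but $O(\ell+1)$ cycles avoid $u,v$ and satisfy the following: the cycle separates $u$ from $v$ in $\psi$ if and only if a $u$–$v$ curve in the drawing crosses it an odd number of times.*

*Consequently, if some $u$–$v$ curve crosses $K$ only $t$ times, then faces of $\psi|_K$ at $u$ and at $v$ have dual distance at most $t+O(\ell+1)$.*

*Proof.* Discard the cycles that contain $u$, $v$, an end of a marked edge of $P$, or an edge crossing $P$. Push $P$ slightly to its left, both in the drawing and in $\psi$.

A remaining cycle meets the pushed curve only beside inner vertices of maximal unmarked subpaths of $P$. On each such subpath, the numbers of its edges attached on the left and on the right have the same parity. Since the rotations along the subpath are all kept or all reversed, the two pushed curves cross the cycle with the same parity.

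The last assertion follows by applying this to rings. ∎

### 2.3 Unfolding

Let $K\subseteq G$ be connected. Obtain $Y$ from $G^+$ by deleting $K$, keeping the other edges at $V(K)$ with their ends detached. These ends are the *ports* of $K$.

**Definition 2.8** (Unfolding). Cut $Y$ at some of its crossings with $K$. The resulting components are *groups*. Their *loose ends* are the ports and the two sides of each cut. Label each group with a face of $\psi|_K$. Choose a rooted tree $T$, contained in the point set of the drawing of $K$, that reaches all loose ends.

1. Erase $K$. *Extend* every loose end along $T$ to a small circle around the root. As $T$ is a tree, the extensions need not cross each other.
2. Each group, taken alone, is now drawn in the disc outside this circle. Draw $K$ according to $\psi$, and put a small copy of each group's disc into the face given by its label.
3. Join each port to its vertex, and the two sides of each cut to each other, by arcs along shortest dual paths. Uncross these arcs.

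The complement of the group discs is the *settled region* of $K$. ⋄

Unfolding removes all old crossings on $K$. It creates only

- **(U1)** for each loose end, at most one crossing per crossing of $Y$ with its path in $T$;
- **(U2)** the crossings of the new arcs with $K$;
- **(U3)** at most one crossing per pair of new arcs.

A settled region has the form (b) of Definition 2.4. Suppose an earlier settled region contains neither the root nor a cut. Then it survives in the group containing its plane subgraph. Its copies in other groups are not considered settled.

### 2.4 A rounding lemma

The following lemma will supply labels that need few cuts. The task is of 0-extension type (cf. [4]), but we cannot afford to lose a constant factor.

**Lemma 2.9.** *For all $h,q$ and $\eta>0$ there is $N$ with the following property. Let $Y$ be $K_h$-minor-free with at most $V$ edges, and let $t_1,\dots,t_q$ be vertices of $Y$. There is a map $\varphi$, sending each vertex to a vertex of its own component, such that at most $N$ edges $uv$ have $\varphi(u)\ne\varphi(v)$, and*
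$$\sum_{uv\in E(Y)}d(\varphi(u),\varphi(v))+\sum_i d(t_i,\varphi(t_i))\le |E(Y)|+\eta V .$$

*Proof.* Here $O$ hides dependence on $h$ only. Map each component without a $t_i$ to a single vertex. After rescaling $\eta$, it suffices to treat connected $Y$ with error $O(\eta V)$.

We use induction on $j$ for graphs with at most $j\eta V$ edges. The bound $N_j$ will grow with $j$, but the error will not. The case $j=0$ is trivial. For $j\ge1$ put $\delta=\eta/(42(N_{j-1}+q+1))$.

Grow a tree from one vertex. In step $i$, add a shortest path $P_i$ from a farthest vertex to the current tree. The lengths of these paths sum to at most $V$, so some $i\le\lceil e^{1/\delta}\rceil$ satisfies
$$|P_i|\le\rho:=\lfloor\delta V/i\rfloor .$$
If $\rho=0$, then $V$ is bounded and the identity map works. Otherwise let $I$ consist of the initial vertex and the ends of $P_1,\dots,P_{i-1}$. Let $U$ be the set of vertices within distance $10\rho$ of $I$.

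*Case 1: $Y[U]$ has at least $\eta V$ edges.* The diameters of its components sum to at most $21\rho\cdot 2i\le42\delta V$. Contract these components, apply induction, and lift the map by choosing one vertex in each of them. At most $N_{j-1}+q$ terms grow, each by at most $42\delta V$. The contracted edges pay for this increase.

*Case 2: $Y[U]$ has fewer than $\eta V$ edges.* Choose $s\in[7\rho,8\rho)$ so that at most $\eta V/\rho$ edges leave $U'=\{v:d(v,I)\le s\}$. Apply Theorem 2.2 to $Y[U']$ at scale $\rho$, and map each resulting component to one of its vertices.

Every vertex outside $U'$ is within distance $\rho$ of some $P_a$ with $a<i$. Any point of $P_a$ within distance $2\rho+1$ of an earlier path is equally close to an end of $P_a$. Hence $P_a$ is unique, and is the same throughout a component of $Y-U'$.

Give such a vertex $v$ the coordinate $\min\{d(v,\text{start of }P_a),|P_a|\}$. Round it down to $\{0\}\cup(\theta+\rho\mathbb Z)$, and let $\varphi(v)$ be the vertex of $P_a$ at that position. For some $\theta\in\{0,\dots,\rho-1\}$, this separates the ends of at most $|E(Y)|/\rho$ edges, each at cost at most $\rho$.

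Every vertex moves by $O(\rho)$. The other separated edges number $O(\eta V/\rho)$, so they cost $O(\eta V)$. The $t_i$ cost $O(q\rho)=O(\eta V)$. Finally, the number of separated edges is $O(V/\rho)=O(i/\delta)$. ∎

### 2.5 Drawings of graphs of bounded treewidth

**Lemma 2.10.** *For all $C\ge4$ and $\delta>0$ there is $w$ with the following property. Let $H$ be connected, with maximum degree and treewidth at most $C$. Suppose it is drawn with $n$ vertices and crossings in total. Then $H$ has a drawing with the same rotations such that*

1. *all but $\delta n$ crossings are inherited, that is, they correspond to distinct old crossings of the same pairs of edges;*
2. *at most $wn$ disjoint nooses of length at most $w$ cut the drawing into regions with at most $w$ vertices, crossings and boundary nooses each.*

*Proof.* Here the $O$-constants are absolute. Let $H^\times$ be the planarization. Choose an integer $\gamma\gg C^3/\delta$ and put $w_j=C\gamma^j$ for $j\le\gamma+1$. Then choose $M\gg w_{\gamma+1}$ and $M^*\gg M$.

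*Choosing nooses.* Call a noose *large* if each side contains at least $M$ vertices of $H^\times$. Choose $\mathcal L_1\subseteq\mathcal L_2\subseteq\cdots$, where $\mathcal L_j$ is a maximal family of disjoint large nooses of length at most $w_j$ that induce distinct vertex partitions.

A region is *minor* if it has fewer than $M$ vertices and at most two boundary nooses. Otherwise it is *major*. The region tree has $O(n/M)$ leaves, so the major regions have $O(n/M)$ boundary nooses in total.

Minor regions are refined only into minor regions. Hence, for some $j\le\gamma$, the set $Q$ of vertices that lie in a major region of $\mathcal L_j$ and in a minor region of $\mathcal L_{j+1}$ has size at most $n/\gamma$. Fix this $j$.

We need the following property.

$(*)$ *A cycle of $H^\times$ with at most $w_i/C$ vertices, lying in a major region of $\mathcal L_i$, has fewer than $M$ vertices strictly on one of its sides.*

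Otherwise the two nooses running beside the cycle are large and have length at most $w_i$. By maximality, $\mathcal L_i$ contains nooses with the same vertex partitions. The region lies between those two, so it is minor. This proves $(*)$.

*Redrawing.* Root the region tree of $\mathcal L_j$, and apply splitting to the child discs of all major regions. This costs $O(w_j^2n/M)$ crossings. Keep all copies of minor regions.

In each copy of a major region, shrink every boundary noose to a vertex. The child discs now contain connected graphs, so the resulting graph has treewidth at most $C+1$. Its degree is at most $w_j$. Subdivide both edges next to each crossing. These graphs have $O(n)$ vertices in total. Keep those with at most $M^*$ vertices.

For each of the others, take a tree-decomposition whose tree has maximum degree three, and attach each vertex as a leaf next to a bag containing it. Every edge of this tree defines a cut with $O(Cw_j)$ graph edges. Divide the trees into $O(n/M^*)$ subtrees in total, each with at most $M^*$ leaves and at most three neighbouring subtrees.

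Each subtree defines a *piece*: the subgraph induced by its leaves, together with at most $\beta=O(Cw_j)$ short stubs for the edges leaving it.

Keep the drawing of each piece on its own, and extend its stubs to a common face along shortest dual paths. Arrange the pieces in regions according to the tree, and reconnect the stubs through these regions. If $d$ is the greatest dual distance used in a piece, then that piece causes at most $\beta d+O(\beta^2)$ new crossings.

Expand the shrunken nooses again. Rotations are preserved, and assertion 2 holds.

*Bounding $\sum d$.* In each piece take $d$ rings. All these rings are pairwise edge-disjoint.

At most $O(w_{j+1}^2n/M)$ of them use a reconnecting arc from the splitting, or meet the boundary of a major region of $\mathcal L_j$ or $\mathcal L_{j+1}$. The others are cycles of $H^\times$ inside major regions of $\mathcal L_j$. They are of three kinds.

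- Cycles longer than $w_{j+1}/C$. There are at most $C^2n/(\gamma w_j)$ of these.
- Other cycles with fewer than $M$ vertices on one side. Since the rings of a piece are nested, each piece has $O(CM)$ of these.
- The remaining cycles. By $(*)$, they are longer than $w_j/C$ and all their vertices lie in $Q$. There are at most $C^2n/(\gamma w_j)$ of these.

The number of new crossings is therefore
$$O\!\left(\frac{C^3}{\gamma}+\frac{Cw_{j+1}^3}{M}+\frac{\beta CM+\beta^2}{M^*}\right)n\le\delta n .\qquad∎$$

## 3 The Approximation Scheme

### 3.1 The algorithm

We first derive Theorem 1.2 from Theorem 2.5, by dynamic programming over nooses as for sphere-cut decompositions [11]. Components are treated separately. Let $\varepsilon\le1$, and let $c$ be a large absolute constant.

**Algorithm 3.1.**

1. Subdivide every edge $10w^2|E(G^+)|^2$ times.
2. List the *states*. A state is a cyclic sequence of at most $w$ subdivision vertices, each with a chosen incident edge. Cut the graph at these vertices. The *graph of the state* is the union of the components containing a chosen edge. Discard the state if this union contains an unchosen edge at one of these vertices. The root state is the empty sequence, and its graph is the whole graph.
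3. Process the states by increasing size, storing a disc drawing with the prescribed boundary order. Try every set of at most $w$ smaller states whose graphs are disjoint subgraphs of the current one. Try to draw the remainder on a sphere with the corresponding holes, in two ways:
   - (a) Try all sets of at most $c\Delta w^2/\varepsilon$ crossing pairs and test planarity, enforcing each boundary order by a wheel.
   - (b) Try all ways of writing the remainder as at most $w$ arcs and a connected planar graph $K$, and all ways of assigning a vertex of $K$ to each hole. Apply Theorem 2.1 to the resulting pairs of arc ends. Place each hole beside its vertex, attach its arcs, and uncross the arcs.

   Glue in the stored drawings, mirrored if necessary, and keep the best result.
4. Output the drawing stored for the root state.

*Proof of Theorem 1.2.* An arc is specified by its first and last edge, so the running time is polynomial.

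Consider the drawing given by Theorem 2.5. We may place the subdivision vertices so that the nooses meet the graph at distinct subdivision vertices and each edge has at most one crossing. Since the graph is connected, each noose then defines a state whose graph is the part that it encloses.

Step 3(a) solves every region with at most $c\Delta w^2/\varepsilon$ crossings optimally. Any other region has the form (b). Assign to each of its holes a vertex on the face of $K$ containing that hole. For each arc, $\mathrm{ins}(K,f)$ is then at most its number of crossings with $K$. So step 3(b) loses at most $c\Delta w^2$ crossings, which is at most an $\varepsilon$-fraction.

The output thus has at most $(1+\varepsilon)^2\,\mathrm{cr}(G^+)$ crossings. Rescale $\varepsilon$. ∎

### 3.2 Locating the dense parts

It remains to prove Theorem 2.5. Starting from the optimal drawing, we unfold subgraphs until Lemma 2.10 applies to what is left.

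The *free graph* consists of the vertices and edges of $G$ that are disjoint from all settled regions. Subdivide its marked edges so that each has at most one crossing. Let $\kappa$ be the number of ends of other edges of $G^+$ at its vertices. Whenever we use the free graph, $\kappa$ will be a constant and there will be $O(m)$ marked edges.

Deleting the marked edges from the free graph leaves components that we call *plates*. Let $\Gamma$ be the free graph with all plates contracted. The *volume* of a vertex set of $\Gamma$ is its degree sum. We identify a ball $B(x,r)$ of $\Gamma$ with the subgraph of the free graph induced by its plates.

The merging step in the next proof is the usual one from ball constructions such as [17].

**Lemma 3.2.** *For every integer $\lambda_0\ge1$ there are $\lambda\in[\lambda_0,2^{\lceil1/\eta\rceil}\lambda_0]$ and pairwise disjoint, nonadjacent balls $B(x_i,r_i)$ such that*

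1. *$\lambda\sum_i(r_i+1)=O(\eta m)$;*
2. *at most $\lambda$ edges of $\Gamma$ leave each ball, and vertices outside the balls have degree at most $\lambda$;*
3. *contracting the balls in $\Gamma$ gives a graph of treewidth $O(\lambda^2)$.*

*Proof.* Let $\Psi(\lambda)$ be the maximum, over all families of balls, of
$$\mathrm{vol}\Big(\bigcup_iB(x_i,r_i)\Big)-\lambda\sum_i(r_i+1).$$
Take a maximizer with the fewest balls. Two intersecting or adjacent balls of radii $r,r'$ lie in one ball of radius $r+r'+1$, so the chosen balls are disjoint and nonadjacent.

We have $\Psi(\lambda/2)\ge\Psi(\lambda)+\frac\lambda2\sum(r_i+1)$ and $0\le\Psi\le O(m)$. Hence assertion 1 holds for one of the values $\lambda=2^j\lambda_0$.

Increasing a radius by one gives no gain, which bounds the edges leaving a ball. Adding a ball gives no gain either, so every $B(x,r)$ has uncovered volume at most $\lambda(r+1)$. This proves assertion 2.

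For assertion 3, replace each ball by at most $\lambda$ shortest paths from its centre to its leaving edges. Call the resulting subgraph $\Gamma'$. Apart from loops, the contracted graph is a minor of $\Gamma'$.

Fix $B(x,r)$, and let $r_1\ge r_2\ge\cdots$ be the radii of the chosen balls meeting it. Suppose there are at least three. All but the first lie in $B(x,r+2r_2)$. Move from $x$ towards $x_1$ by $r_1-r_2$ steps, or until $x_1$ is reached. The ball of radius $r+r_1+r_2$ around the resulting vertex contains all of them. Maximality therefore gives $\sum_{i\ge3}(r_i+1)\le r$.

A shortest path has at most $2r+1$ vertices in $B(x,r)$. So the number of vertices of $\Gamma'$ in $B(x,r)$ is at most
$$\lambda(r+1)+2\lambda(2r+1)+\lambda r .$$
Apply Theorem 2.3. ∎

### 3.3 Unfolding around a prescribed plate

**Lemma 3.3.** *There is a constant $\mu$, depending also on $\kappa$, with the following property. For every plate $x$, some ball $A\supseteq B(x,\lfloor m/\mu\rfloor)$ can be unfolded with at most $\mu$ arcs, so that the number of crossings grows by $O(\eta m)$.*

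*Proof.* Take a rapidly increasing sequence of constants $\mu_0\ll\mu_1\ll\cdots$ with $\mu_0\ge(\kappa+1)/\eta$. Put $s_j=\lfloor m/\mu_j\rfloor$. For some $j\le1/\eta$, only $O(\eta m)$ marked edges have an end whose distance from $x$ lies in $(s_{j+1},2s_j]$. Write $\tau=s_j$.

By averaging, choose two balls around $x$:

- $A$, of radius in $[\tau,2\tau)$, with $O(\eta m/\tau)$ ports;
- the *core*, of radius in $[s_{j+1},2s_{j+1})$, with $O(\mu_{j+1})$ leaving edges.

The remaining edges of $A$ form the *shell*. They carry $O(\eta m)$ crossings.

Let $Y$ be as in Section 2.3, with $K=A$. If $y$ is a port or a crossing of $Y$ with $A$, let $\pi(y)$ be a face of $\psi|_A$ at the corresponding vertex or edge. If a path in $Y$ from $y$ to $y'$ crosses $A$ exactly $t$ times, Lemma 2.7 gives
$$\mathrm{dist}(\pi(y),\pi(y'))\le t+O(\tau).\tag{1}$$
If $y,y'$ are core crossings and the path crosses the core exactly $t'$ times, then also
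$$\mathrm{dist}(\pi(y),\pi(y'))\le t'+E,\qquad E=O(s_{j+1}+\mu_{j+1}).\tag{2}$$
To see (2), note that a separating ring must meet the connected core. It therefore either uses an edge leaving the core or lies within the core, where Lemma 2.7 applies.

We cut $Y$ in three stages.

*Separating an inner part.* Regard each shell crossing as an edge, and contract the rest of $Y$. Run breadth-first search from the vertices containing core crossings. Among the first $\tau$ layers of edges, one has size $O(\eta m/\tau)$. Cut these crossings.

Let $Y_{\rm in}$ be the part reached before this layer, and let $Y_{\rm out}$ be the rest. Then $Y_{\rm in}$ has $q=O(\eta\mu_j)$ loose ends. Each is joined to a core crossing by a path with at most $\tau$ shell crossings and no other core crossing.

*Labelling $Y_{\rm out}$.* Our contracted graphs are minors of subdivisions of $G^+$, so they exclude $K_{k+5}$. Apply Theorem 2.2 at scale $\tau$ to the contracted $Y_{\rm out}$. This makes $O(\eta m/\tau)$ further cuts. Label each group by $\pi$ of one of its loose ends. By (1), the label is within distance $O(\tau)$ of $\pi(y)$ for all its loose ends $y$.

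*Labelling $Y_{\rm in}$.* Now regard each core crossing as an edge and contract everything else. For each vertex $v$ of this graph, let $f(v)$ be $\pi$ of an incident edge. Apply Lemma 2.9, where the $t_i$ are the vertices holding the loose ends.

Cut the at most $N$ edges whose ends have different images, and give $v$ the label $f(\varphi(v))$. By (2), $\mathrm{dist}(f(u),f(v))\le d(u,v)+O(E)$. By (1) and (2), a loose end $y$ at $t_i$ satisfies $\mathrm{dist}(\pi(y),f(t_i))=O(\tau+E)$.

*Cost.* The crossings (U2) exceed the removed core crossings by at most $O(\eta m)+O((N+q)E)$.

Let $T$ be a shortest-path tree from a vertex of $x$, where lengths count crossings. The crossings (U1) then number $O(\eta m/\tau)\cdot O(\tau)+O(Ns_{j+1})$. The number of crossings (U3) is a constant.

The bounds $N$ and $q$ do not depend on $\mu_{j+1}$, so we may require $\mu_{j+1}\ge(N+q)/\eta$. For large $m$, the total increase is then $O(\eta m)$. ∎

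### 3.4 Unfolding simple balls

Call a ball $K$ *simple* if it contains no end of an edge of $F$, and at most two components of $G-V(K)$ contain such ends.

Suppose that all balls from Lemma 3.2 are simple and that $\lambda\ge\kappa$. Then each has at most $2\lambda$ ports. We unfold those of volume greater than $\lambda^4/\eta$, in order of decreasing volume. There are $O(\eta m/\lambda^4)$ of them, and a ball is *waiting* until it has been unfolded.

The extensions of ports made in this process are *tails*. A crossing of two tails is *double*, and every other crossing is *single*.

**Lemma 3.4.** *The unfoldings can be chosen at random so that*

1. *after any fixed number of steps, the expected number of single crossings has grown by $O(\eta m)$;*
2. *the expected total number of double crossings created is $O(\lambda m)$;*
3. *each new settled region has $O(\lambda^2)$ arcs at all times.*

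*Proof.* Let $K$ be the current ball, with radius $r$ and $n\le2\lambda$ ports. For each port $p$, fix in advance a path $P_p$ in $K$ from a central vertex to $p$, with at most $r$ marked edges.

A component of $Y$ containing no edge of $F$ lies in one face of $\psi|_K$. Give it that label, at no cost in (U2). Call the rest of $Y$ the *main part*. Since $K$ is simple, the ports of the main part point in $\psi$ into at most two faces $a,b$. Let $d$ be their dual distance, with $d=0$ if there is only one face.

*The operation.* Let $c$ be a large absolute constant. If $d\le c\lambda$, make no cuts and label the main part $a$. This costs $O(\lambda^2)$ in (U2).

Otherwise choose one of $d$ rings between $a$ and $b$ uniformly at random. Let $t$ be its number of crossings.

- If $t>2n$, again make no cuts and label the main part $a$. This costs at most $nd\le td/2$.
- If $t\le2n$, call the ring *light*. Two-colour the complement of its curve with $a$ and $b$ by crossing parity, so that a fixed port of face $a$ receives colour $a$. Cut the main part at all its crossings with the ring, and label the groups by colour.

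If no light ring is used, take $T$ to be a shortest-path tree from the centre, where lengths count single crossings. For a light ring, root $T$ at a vertex of the ring. Let $T$ span the curve of the ring, and join the ports to it by shortest paths. Note that the ring meets $P_p\cup P_{p'}$ for any fixed ports $p,p'$ of the faces $a,b$.

*Settled regions.* An arc closing a cut has $d>4\lambda$ crossings with $K$. Cut ends are extended only along light rings. By induction, an edge of a waiting ball enters a settled region only as such an arc, and light rings avoid all settled regions. Hence earlier settled regions survive.

A new settled region starts with $O(\lambda)$ arcs. An arc belonging to a waiting ball is later replaced by $O(\lambda)$ arcs of tails. Tails belong to no ball, so they are never replaced again. This proves assertion 3.

*The paths $P_p$ stay short.* For an edge $e$ of a waiting ball, count its single crossings, counting twice those with edges of waiting balls.

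When another ball $K$ is unfolded, each crossing of $e$ with $K$ disappears and lowers this count by two. Such a crossing causes new single crossings on $e$ only if it lies on a chosen light ring, which has probability at most $1/d$. In that event $e$ gains at most $d$ crossings with $K$, which is no longer waiting, and $O(\lambda)$ others. The expected gain is at most $1+O(\lambda/d)\le2$.

Thus the count does not increase in expectation. When a ball's turn comes, each of its paths $P_p$ has $O(r)$ single crossings in expectation.

*Cost.* First ignore ports of the wrong colour. For $d>c\lambda$, the expected number of crossings (U2) is then at most the number of crossings removed from $K$. Indeed, a crossing with $Y$ lies on at most one ring. A crossing of $K$ with itself lies on at most two rings, and is charged at most $1/2$ for each.

A port of the wrong colour costs $d$. By Lemma 2.7, the expected number of rings that give a port the wrong colour is $O(r+1)$, and each is chosen with probability $1/d$. These ports therefore cost $O(\lambda(r+1))$ in expectation.

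The single crossings (U1) and the crossings (U3) number $O(\lambda(r+1)+\lambda^2)$ in expectation. Summing over the balls and using Lemma 3.2 proves assertion 1.

Finally, a step creates at most $2\lambda$ double crossings for each crossing of $K$ with an earlier tail. The latter are single crossings created under (U1), and their expected total is $O(\eta m)$. This proves assertion 2. ∎

### 3.5 Proof of Theorem 2.5

*Step 1: making all balls simple.* Apply Lemma 3.2 with $\lambda_0\ge\kappa$ so large that all radii are at most $m/\mu$. If some ball is not simple, apply Lemma 3.3 at its centre. This settles the whole ball. Then start again with the new free graph.

The nonsimple balls found in different rounds are disjoint. At most $2k$ of them contain an end of an edge of $F$. If we contract the others, each has degree at least three in a minimal tree connecting the ends of $F$ in $G$. So there are at most $4k$ rounds.

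We reach a drawing with $(1+O(\eta))m$ crossings in which all balls are simple, and $\lambda$ is a constant.

*Step 2: choosing when to stop.* Suppose we stop the process of Lemma 3.4 after the balls of volume greater than $M$. Contract in $G^+$ all unfolded subgraphs and all remaining plates. By Lemma 3.2, the treewidth of the result is bounded in terms of $M$ and the earlier constants. The same holds for the degrees of the plates and the numbers of boundary points of the settled regions.

Let $C(M)\ge4$ exceed all these bounds. Let $w(M)\ge C(M)$ be given by Lemma 2.10 for $C(M)$ and $\delta=\eta/\lambda$. Define
$$M_0=\lambda^4/\eta,\qquad M_{i+1}=M_i+\lambda\,w(M_i)^2/\eta .$$
By assertion 2 of Lemma 3.4, there is $i=O(\lambda/\eta)$ for which the balls with volume in $(M_i,M_{i+1}]$ create at most $\eta m$ double crossings in expectation. Stop at $M=M_i$, and put $w=w(M_i)$.

Let $S$ be the set of edges carrying the ports of the balls of volume greater than $M_{i+1}$. All other double crossings involve only edges of $S$. Moreover, $w^2|S|=O(\eta m)$.

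*Step 3: decomposing the rest.* Surround each remaining plate by a thin neighbourhood and fill in its empty faces. These regions contain no crossings. Together with the settled regions, they are the *basic regions*. The components of their complement are *zones*. Root the resulting region tree at a zone.

Apply splitting, from the outside in, to the disc bounded by the upper noose of each settled region. This adds $O(\lambda^4)$ crossings per simple ball and a constant number for Step 1, hence $O(\eta m)$ in total. Now every child disc of a zone contains a connected graph. For the discs at plates this is automatic, because $G^+$ is connected.

Shrink each boundary noose of a zone to a vertex. The resulting graph is connected. After deleting the vertex of the parent noose, it is a minor of a subdivision of the contracted graph from Step 2. Its degree and treewidth are therefore at most $C(M)$.

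Apply Lemma 2.10 in every zone. As rotations are preserved, the zones and basic regions can be glued together again. This gives a $w$-decomposition. The expected total size of the zones is $O(\lambda m)$, so $O(\eta m)$ crossings are added in expectation.

*Step 4: removing the double crossings.* Uncross the edges of $S$. The nooses still form a $w$-decomposition, and the number of crossings not between two edges of $S$ does not grow.

Each region meets $O(w^2)$ edges of $S$, and the regions met by one edge form a subtree of the region tree. If two such subtrees intersect, then the top region of one belongs to the other. So only $O(w^2|S|)=O(\eta m)$ pairs of edges of $S$ can cross, each at most once.

Adding these bounds, some outcome has $(1+O(\eta))m$ crossings. Our bound includes $\delta$ times the total size of the zones, so we may choose an outcome in which this size is $O(m/\delta)$. The number of nooses is then at most a constant times $m$. Take $\eta$ small enough and enlarge $w$. ∎

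## 4 Hardness of the Exact Problem

We first work with prescribed rotations. A drawing is *admissible* if each vertex has its prescribed rotation or the reverse. In this section edges are simple curves.

An *anchored drawing* lies in a disc, with specified vertices, the *anchors*, on the boundary in a specified cyclic order.

**Theorem 4.1** (Hliněný [12]). *Minimizing crossings over anchored drawings is NP-hard for graphs $H=H_1\cup H_2$ of the following kind. The graphs $H_1,H_2$ are disjoint and connected, have three anchors each, and are given with crossing-free anchored drawings. Every optimal anchored drawing of $H$ restricts to drawings equivalent to the given ones, up to permuting parallel edges.*

Let $b\ge1$ be the crossing budget of such an instance. We may assume $b\le|E(H)|^2$. We need to join consecutive anchors by uncrossable curves without moving far from planarity.

### 4.1 A lock with a small cut

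Define
$$Z_0=10^9,\qquad z_r=\lfloor Z_r/10^6\rfloor,\qquad Z_{r+1}=Z_r+z_r .$$
The $z_r$ grow exponentially, and $z_{r+1}\le1.01z_r$. We use *levels* with parameters $(X,u)$:
$$\text{level }2r:\ (Z_r,\ 20z_r),\qquad\text{level }2r+1:\ (Z_r+100z_r,\ z_r).$$
For both of these levels put $\sigma=z_r^2$. The top level is $L=2r$ for the least $r$ with $z_r>2b$. Thus $L=O(\log b)$. Put $N_\ell=10^{11(L-\ell)}$.

A *link* consists of two vertices joined by two bundles of parallel edges: a *spine* with $W$ edges and a *helix* with $w$ edges. Each level has two types of links. The *price* of a link is $y=wc$, where:

| type | $W$ | $w$ | $c$ |
|---|---|---|---|
| A | $X+2u$ | $30u$ | $X+u$ |
| B | $X$ | $10u$ | $X-u$ |

Two links of the same level and different types are *partners*. They satisfy
$$W_Aw_B+w_AW_B=y_A+y_B.\tag{3}$$

The *lock* is a cycle of links. Its first half consists of A-links, in runs of levels $0,1,\dots,L,L,\dots,1,0$, where a run of level $\ell$ has $N_\ell$ links. Its second half is the same sequence with B-links. Let $s$ and $t$ be the middle vertices of the two halves, and let $p$ be the sum of all prices. The lock has size polynomial in $b$.

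Its rotations are prescribed by the following *model drawing*. Let $n$ be the number of links in one half. Take the cylinder $(\mathbb R/2\mathbb Z)\times[0,n]$, and collapse each boundary circle to a pole. For $0\le i<n$, draw the spine of the $i$-th A-link straight from $(0,i)$ to $(0,i+1)$, and its helix straight from $(0,i)$ to $(2,i+1)$. Draw the B-links in the same way, shifted by $(1,0)$.

The model drawing has the following properties.

- Each helix crosses only the spine opposite to it. By (3), there are exactly $p$ crossings.
- The vertices $s$ and $t$ share a face.
- At every vertex, including the poles, the counterclockwise order is: helix and spine of one link, then helix and spine of the other.
- Deleting the two A-links at the poles removes a constant number of edges and separates $s$ from $t$. Each of the two parts, taken alone, is drawn without crossings.

### 4.2 Nearly optimal drawings of the lock

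Fix an admissible drawing. A link is *twisted* if exactly one of its two vertices has the reversed rotation. Any three spine edges of a twisted link contain a crossing pair, so this spine has at least $W(W-1)/6$ internal crossings.

A *sample* selects one edge from each bundle and weights it by the size of the bundle. Its *cost* is the sum of the products of the weights over all its crossings, plus $W(W-1)/6$ for each twisted link. The expected cost of a uniformly random sample is at most the number of crossings in the drawing.

**Lemma 4.2.** *Every sample has cost at least $p$. If its cost is at most $p+b$, then a sampled edge at $s$ crosses a sampled edge at $t$.*

*Proof.* Consider only sampled edges. Call a link *spoiled* if it is twisted or its two edges cross.

An unspoiled link $i$ forms a simple closed curve. By the rotations at its two vertices, the preceding and the following link start on opposite sides of this curve. Going around the rest of the lock, some link $j$ must change sides. Both edges of $j$ then cross link $i$. Whenever both edges of $j$ cross link $i$, we say that $j$ *serves* $i$.

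*Distributing the cost.* A spoiled link receives its own cost. This is at least $y+\sigma$, since $W-c=u$ and $W(W-1)/6\ge Ww$.

Let $i,j$ be crossing links whose levels differ by at most one.

- If neither serves the other, their mutual crossings cost at least $w_iw_j\ge\sigma_i+\sigma_j$.
- If $j$ serves $i$, they cost at least $w_i(W_j+w_j)$. We have
$$W_j+w_j-c_i\ge u_i,\tag{4}$$
so this is at least $y_i+\sigma_i+\sigma_j$.
- If each serves the other, then either the spines cross or each helix crosses the other spine. In the first case the cost $W_iW_j$ exceeds $y_i+y_j+\sigma_i+\sigma_j$. In the second case the cost exceeds $y_i+y_j$ by at least
$$w_i(W_j-c_i)+w_j(W_i-c_j).\tag{5}$$
This quantity is zero for partners, and at least $\sigma_i+\sigma_j$ otherwise.

Within one level, (4) and the assertion about (5) follow directly from the table. For adjacent levels, let $e$ be the link of even level, with parameter $X$, and let $o$ be the link of odd level, with $u=z$. Then
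$$W_e\ge X,\qquad c_e\le X+21z,\qquad w_e\ge200z,\qquad u_e\le21z,$$
$$W_o\ge X+99z,\qquad c_o\le X+101z,\qquad w_o\le30z .$$
These bounds give (4) in both directions. They also show that (5) is at least $(200\cdot78-30\cdot101)z^2$.

If the levels of two crossing links differ by two or more, give all their mutual cost to the lower link $i$. Inequality (4) still holds, because $W+w$ does not decrease when the level rises by two. So $i$ receives at least $\sigma_i$, and at least $y_i+\sigma_i$ if it is served.

We have distributed the cost with the following property.

$(\dagger)$ *Suppose a link $i$ crosses no link two or more levels below it. Then it receives at least $y_i$. It receives at least $y_i+\sigma_i$ if it is spoiled or crosses a link that is not a partner.*

*Distant levels do not cross.* Suppose that links $j,j'$ cross, where $j$ has level $\ell-1$ and $j'$ has level greater than $\ell$. Choose $\ell$ minimal. Then $(\dagger)$ applies to all links of level at most $\ell$.

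The four runs of level $\ell$ divide the lock into alternately lower and higher stretches. Hence one of the two paths of links from $j$ to $j'$ contains exactly one of these runs.

Every unspoiled link of this run is crossed by another link of that path. Otherwise $j$ and $j'$ would lie on opposite sides of it. The crossing link is not a partner. So the levels up to $\ell$ receive their prices and a surplus of at least $N_\ell\sigma_\ell$.

Every price is at most $10^9\sigma$, and $\sigma$ at most doubles from one level to the next. The prices of all higher levels therefore sum to at most
$$4\cdot10^9N_\ell\sigma_\ell\sum_{h\ge1}(2\cdot10^{-11})^h<N_\ell\sigma_\ell/10 .$$
Since $N_\ell\sigma_\ell\ge\sigma_L>2b$, the cost exceeds $p+b$.

*Conclusion.* Otherwise $(\dagger)$ applies to every link, and the cost is at least $p$. If the cost is at most $p+b<p+\sigma_L$, then a link at $s$ is unspoiled and is served by a partner. Both of its partners are incident with $t$. ∎

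### 4.3 Proof of Theorem 1.3

Take $H$ from Theorem 4.1. Add one edge $f$ between two consecutive anchors belonging to different $H_i$, running just inside the disc boundary. Between each two consecutive anchors, attach a lock outside the disc by identifying $s$ and $t$ with these anchors.

Prescribe the rotations according to the given drawings of $H_1,H_2$ and the model drawing. At an anchor, the edges of $H+f$ and those of the two locks form three intervals.

Deleting $f$ and two level-0 links from each lock leaves $H_1$ and $H_2$ with planar parts hanging at the anchors. This graph has an admissible drawing without crossings, and fewer than $2\cdot10^{10}$ edges were deleted.

**Claim.** *The constructed graph has an admissible drawing with at most $6p+b$ crossings if and only if $H$ has an anchored drawing with at most $b$ crossings.*

*Proof.* For one direction, combine an optimal anchored drawing with six model drawings.

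For the other, sample all six locks, and give weight one to the edges of $H+f$. Some choice has total cost at most $6p+b$. Each lock costs at least $p$, so each costs at most $p+b$, and all other crossings together cost at most $b$.

Sampled edges of level $L$ have weight greater than $b$. They therefore cross neither $H+f$ nor the sample of another lock. By Lemma 4.2, they contain a simple closed curve through the six anchors, in the correct order, that is not crossed by $H+f$.

At each anchor, the rotation puts all edges of $H+f$ on one side of this curve. Since $H+f$ is connected, it lies entirely on one side. This is the required anchored drawing. ∎

It remains to remove the prescribed rotations, which we do by the standard wall replacement [12, 16]. Replace each vertex of degree $d>3$ by a cylindrical wall with $2(6p+b)+2$ concentric cycles of length $2d$. Attach its edges to the outer cycle in the prescribed order. This preserves admissible drawings, and it preserves the bound on the number of edges to be deleted.

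Conversely, consider a drawing of the new graph with at most $6p+b$ crossings. Each wall has an uncrossed cycle other than its outer cycle. Deleting this cycle and all deeper ones leaves a connected graph, which therefore lies on one side of the cycle. Extend the $d$ attached edges to the cycle along disjoint radial paths, delete the rest of the wall, and contract the other side of the cycle to a point. This gives an admissible drawing with no more crossings.

Finally, subdivide parallel edges and attach planar pendant gadgets to make the graph simple and cubic. ∎

## 5 Conclusions

For graphs of bounded degree that are a bounded number of edges away from planarity, the crossing number has a polynomial-time approximation scheme. Once the bound on the number of edges is large enough, computing it exactly is NP-hard already for degree three.

Both results are theoretical. The exponent of Algorithm 3.1 grows very quickly with $k$, $\Delta$ and $1/\varepsilon$, so it does not compete with insertion algorithms in practice. We also made no attempt to reduce the constant in Theorem 1.3.

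Two questions remain. Can the running time be improved to $f(k,\Delta,\varepsilon)\cdot n^{O(1)}$? Does the scheme extend to bounded-degree graphs of bounded genus?
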